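\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}

\begin{document}
\title{Distinct consecutive differences by one injection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Solymosi's theorem that $|A+B|\geq |A||B|^{1/2}/3$
for finite sets of reals whenever $A$ has distinct consecutive differences.
The proof consists of one injection and the Cauchy--Schwarz inequality.
The same injection bounds the additive energy of $A$ and $B$ by $2|B||A+B|$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $A=\{a_1<a_2<\cdots<a_k\}$ and $B$ are nonempty finite
sets of real numbers, $|B|=\ell$, and
\[
A+B=\{a+b : a\in A,\ b\in B\}.
\]
Write $d_i=a_{i+1}-a_i$ for $1\leq i<k$. We say that $A$ has {\em distinct
consecutive differences} if no two of the $d_i$ are equal. The basic examples
are the {\em convex} sets, for which $d_1<d_2<\cdots<d_{k-1}$.

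Hegyv\'ari \cite{HE} showed that $|A+A|$ grows faster than linearly for convex
$A$, as Erd\H os had asked. Elekes, Nathanson, and Ruzsa \cite{ENR} obtained
$|A+B|\geq ck^{3/2}$ for convex $A$ and $\ell=k$. Solymosi \cite{S} found that
distinct consecutive differences are enough, and proved inequality
(\ref{eq:sol}) below. We prove it in a slightly sharper form.

\begin{theorem}\label{thm:main}
If $A$ has distinct consecutive differences, then
\begin{equation}\label{eq:main}
|A+B|\geq (k-1)\sqrt{\ell/2}.
\end{equation}
In particular,
\begin{equation}\label{eq:sol}
|A+B|\geq \frac{k\sqrt{\ell}}{3}.
\end{equation}
\end{theorem}

Solymosi's proof cuts the ordered sumset into blocks, counts the pairs
$\{a_i+b,a_{i+1}+b\}$ that fall inside a block, and then chooses the number of
blocks. Balog, Granville, and Solymosi \cite{BGS} optimized this choice and
reached the constant $1/\sqrt2$. The shortest earlier proof we know is that of
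Ruzsa, Shakan, Solymosi, and Szemer\'edi \cite{RSSS}. It calls a pair good if
it encloses at most $100|A+B|/k$ sums, shows by pigeonholing that many pairs
are good, and compares their number with the number of short intervals in the
sumset. Ruzsa and Solymosi \cite{RS} gave another proof, which uses the
crossing number inequality.

Our proof does not measure distances within the sumset, and it has no blocks,
threshold, or parameter. The idea is this. If the sumset is small, then the
translates of $A$ meet often. When two of them meet, let each step to its next
element. The shorter step lands in the gap that the longer step crosses. If we
know this landing point and the translate that took the longer step, we can
reconstruct the meeting. So there are not many meetings.

Two of the ingredients are borrowed. Recovering $i$ and $b$ from a translated
consecutive difference is the idea of \cite{S}. Placing $a_j+d_i$ between $a_j$
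and $a_{j+1}$ is the ``squeezing'' argument used in \cite{RSSS} to bound
$|A+A-A|$, and developed for example in \cite{B,RW}. The authors of \cite{RSSS}
remark that squeezing hints at Theorem \ref{thm:main}, but they prove the
theorem by the count described above. What we add is that where two translates
meet, the squeezed element lies in $A+B$ itself. To our knowledge the resulting
injection is new.

\medskip

In the second part of the paper we use the injection to bound the additive
energy. It also gives the following version for sets with repeated consecutive
differences.

\begin{theorem}\label{thm:stat}
Let $A$ be arbitrary and let $D=\{d_i : 1\leq i<k\}$. Then
\[
|A+B|\geq |D|\sqrt{\ell/2}.
\]
\end{theorem}

A statement of this kind is given without proof in \cite{S}. (There, and in the
abstract of \cite{S}, the exponents of $|A|$ and $|B|$ are interchanged by a
misprint.) Essentially the same bound is proved by the block method in
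\cite[Theorem 1]{BGS}, where it is stated for $A\subseteq B\subset\mathbb
R/\mathbb Z$.

\section{Distinct consecutive differences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the solutions $(i,b,j,b')$ of
\begin{equation}\label{eq:meet}
a_i+b=a_j+b',\qquad 1\leq i,j<k,\quad b,b'\in B.
\end{equation}
The $(k-1)\ell$ sums $a_i+b$ take at most $|A+B|$ values, so by Cauchy--Schwarz
there are at least $(k-1)^2\ell^2/|A+B|$ solutions. By symmetry, at least half
of them have $d_i\leq d_j$.

A solution with $d_i\leq d_j$ is determined by $b'\in B$ and
$y=a_{i+1}+b\in A+B$. Indeed,
\[
y-b'=a_j+d_i\in(a_j,a_{j+1}].
\]
These intervals are disjoint, so $y-b'$ determines $j$, hence $d_i$, hence $i$;
and then $b=y-a_{i+1}$. Therefore
\[
\frac{(k-1)^2\ell^2}{2|A+B|}\leq \ell\,|A+B|,
\]
which is (\ref{eq:main}).

For $k\geq2$, inequality (\ref{eq:sol}) follows because $k-1\geq k/2$ and
$2\sqrt2<3$. For $k=1$ it holds because $|A+B|=\ell$.
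\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
For each $d\in D$ choose one index $i$ with $d_i=d$, and allow only the chosen
indices as $i$ and $j$ in (\ref{eq:meet}). Then $d_i$ again determines $i$, and
the same proof applies with $|D|$ in place of $k-1$.
\end{proof}

\section{Additive energy}

Let $r(x)$ be the number of pairs $(a,b)\in A\times B$ with $a+b=x$. The {\em
additive energy} $E(A,B)=\sum_x r(x)^2$ is the number of solutions of
(\ref{eq:meet}) when $i$ and $j$ may also equal $k$.

\begin{theorem}\label{thm:energy}
If $A$ has distinct consecutive differences, then
\[
E(A,B)\leq \ell\,\bigl(2|A+B|-k\bigr).
\]
\end{theorem}

\begin{proof}
Put $a_{k+1}=d_k=\infty$. There are $k\ell$ solutions with $i=j$, and exactly
half of the others have $d_i<d_j$. For such a solution $i<k$, so
$y=a_{i+1}+b$ belongs to $A+B$, and $y-b'=a_j+d_i$ lies in the open interval
$(a_j,a_{j+1})$. As before, $b'$ and $y$ determine the solution. Since
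$y\notin A+b'$, there are at most $|A+B|-k$ choices of $y$ for each $b'$. Thus
\[
E(A,B)\leq k\ell+2\ell\,\bigl(|A+B|-k\bigr).\qedhere
\]
\end{proof}

\section{Remarks}

Let $A$ have distinct consecutive differences. By Theorem \ref{thm:energy} and
Cauchy--Schwarz, every nonempty $X\subseteq A+B$ satisfies
\[
\Bigl(\sum_{x\in X}r(x)\Bigr)^2\leq |X|\,E(A,B)\leq 2\ell\,|X|\,|A+B|.
\]
Taking $X=A+B$ shows that $k-1$ can be replaced by $k$ in (\ref{eq:main}).
More generally, if $\sum_{x\in X}r(x)\geq k\ell/\Delta$, then
\[
|A+B|\geq \frac{k^2\ell}{2\Delta^2|X|}.
\]
Ruzsa and Solymosi \cite{RS} derived this inequality from crossing numbers,
with $(2\Delta)^3$ in place of $2\Delta^2$.

\medskip

For convex sets, the bound $|A+A|\geq ck^{3/2}$ follows from the estimate
$E(A,A)=O(k^{5/2})$ of Konyagin and Garaev (see \cite{BHR}). No such estimate
holds under our hypothesis, which is why $|A+B|$ appears in Theorem
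\ref{thm:energy}. Here is a variant of an example in \cite{RSSS}. The set
\[
A=\{2nj : 0\leq j\leq n\}\cup\{2nj+j : 1\leq j<n\}
\]
has $k=2n$ elements, and its consecutive differences
$2n,\,1,\,2n-1,\,2,\,2n-2,\ldots,n-1,\,n+1$ are distinct. It contains an
arithmetic progression of length $n+1$, so $E(A,A)$ has order $k^3$.

\medskip

Ruzsa constructed arbitrarily large sets $A$ with distinct consecutive
differences, and sets $B$ with $\ell=k$, such that $|A+B|=O(k^{3/2})$; see
\cite[Section 3]{RSSS}. For these sets $E(A,B)\geq k^4/|A+B|\geq c\ell|A+B|$,
so Theorems \ref{thm:main} and \ref{thm:energy} are both sharp apart from
constant factors. We do not know whether the constant $1/\sqrt2$ in
(\ref{eq:main}) can be improved when $k$ and $\ell$ are large.

\end{document}
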